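\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcounter{step}
\newcommand{\step}[1]{\par\medskip\refstepcounter{step}\noindent(\thestep) \emph{#1}\par\medskip}

\title{Hitting all maximum stable sets in $3$-colourable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are $n$-vertex $3$-colourable graphs in which every set meeting all maximum stable sets has $n^{1-o(1)}$ vertices. Up to the $o(1)$ term, this answers Alon's question of how many vertices may be needed in a $3$-colourable graph.

More generally, our graphs can be required to have a homomorphism to any prescribed odd cycle. Two vertices are always enough in a bipartite graph, so we obtain a dichotomy: among graphs with a homomorphism to a fixed graph $F$, the worst case is at most $2$ if $F$ is bipartite, and is $n^{1-o(1)}$ otherwise. It also follows that the bound $o(n)$ in a conjecture of Bollob\'as, Erd\H{o}s and Tuza cannot be strengthened to $n^{1-\varepsilon}$, even for $3$-colourable graphs with large odd girth and a stable set on almost half of the vertices.
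\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}
Graphs in this paper are finite and simple. We write $\alpha(G)$ for the largest size of a stable set in a graph $G$. A set of vertices is a \emph{hitting set} if it meets every stable set of size $\alpha(G)$, and $\eta(G)$ is the minimum size of a hitting set. Interest in this parameter goes back to the following problem.

\begin{conjecture}[Bollob\'as, Erd\H{o}s and Tuza \cite{CG,Erdos}]\label{BET}
For each fixed $\delta>0$, if $G$ has $n$ vertices and $\alpha(G)\geq \delta n$, then $\eta(G)=o(n)$.
\end{conjecture}

A theorem of Hajnal \cite{Hajnal} gives $\eta(G)=1$ whenever $\alpha(G)>n/2$. Upper bounds have also been proved for graphs with no large induced matching \cite{ALXZ}, graphs with no induced $K_{s,t}$ \cite{CX}, and several geometric classes \cite{CHRX}. In the other direction, the best published lower bound that we know of is of order $\sqrt n$.

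\begin{theorem}[Alon \cite{Alon}]\label{alon}
For infinitely many $n$, some $n$-vertex graph $G$ satisfies $\alpha(G)>n/4$ and $\eta(G)>\sqrt{n}/2$.
\end{theorem}

There is some reason to suspect that $\sqrt n$ is close to the truth: regular graphs with $\alpha(G)\geq(1/4+\varepsilon)n$ satisfy $\eta(G)=O(\sqrt{n\log n})$ \cite{Alon,AFKK}.

The simplest way to guarantee a stable set of linear size is to bound the chromatic number. Bipartite graphs satisfy $\eta(G)\leq 2$, and Alon asked how large $\eta(G)$ can be when $G$ is $3$-colourable. This question is what led Hajebi, Li and Spirkl \cite{HLS} to their theory of $\eta$-boundedness. They report a construction of Alon showing that $\eta$ is unbounded on $8$-colourable graphs. For three colours, Bai, Chang and Yan \cite{BCY} recently gave a logarithmic upper bound for nearly regular graphs, and we have found no published examples with $\eta$ unbounded.

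\subsection{Three colours vs.\ two}
We show that the third colour makes almost the largest difference it could. Let $C_\ell$ denote the cycle of length $\ell$; a graph is $3$-colourable exactly when it has a homomorphism to $C_3$. Our main result is:

\begin{theorem}\label{main}
Let $\ell\geq 3$ be odd and let $\varepsilon>0$. For every sufficiently large $n$, there is a graph $G$ with at most $n$ vertices such that $G$ has a homomorphism to $C_\ell$ and $\eta(G)\geq n^{1-\varepsilon}$.
\end{theorem}

Every non-bipartite graph contains an odd cycle, and so Theorem~\ref{main} determines the order of growth, up to a factor $n^{o(1)}$, for every colouring constraint given by a homomorphism.

\begin{corollary}\label{dichotomy}
For a graph $F$, let $h_F(n)$ be the maximum of $\eta(G)$ over all graphs $G$ with at most $n$ vertices that have a homomorphism to $F$. If $F$ is bipartite then $h_F(n)\leq 2$. Otherwise $h_F(n)=n^{1-o(1)}$.
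\end{corollary}

A graph with a homomorphism to $C_\ell$ is $3$-colourable, has no odd cycle of length less than $\ell$, and has a stable set containing at least a $(\ell-1)/(2\ell)$ fraction of its vertices. Hence the exponent $1/2$ in Theorem~\ref{alon} can be raised to $1-o(1)$, for every density below Hajnal's threshold.

\begin{corollary}\label{nopower}
For all $\delta<1/2$, $\varepsilon>0$ and $g\geq 3$, there are arbitrarily large $3$-colourable graphs $G$ of odd girth at least $g$ with $\alpha(G)\geq\delta|V(G)|$ and $\eta(G)\geq |V(G)|^{1-\varepsilon}$.
\end{corollary}

Our bound falls short of linear. In particular, it does not decide whether Conjecture~\ref{BET} holds for $3$-colourable graphs.

Here is the idea of the proof. The graph consists of many copies, called \emph{cells}, of a small gadget. Left alone, each cell contributes the same number $a$ of vertices to a stable set, and no stable set will do better than this on average. A cell can also be switched on, which gains one vertex but forbids some vertices elsewhere. We wire such cells into a machine that pays a refund of $a$ vertices for each cell that it can certify to be empty. To avoid a given set $X$, we empty every cell that meets $X$ and collect the refunds. There are three difficulties.
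\begin{itemize}
\item The set $X$ may contain the vertices needed to certify that a particular cell is empty. We therefore watch each cell from hubs of many different sizes.
\item No cell may be refunded twice, and yet $X$ must not be able to block the place where this is checked. We require each refund to pass through a majority of a list of places, chosen by hashing.
\item The machine is itself made of cells, which $X$ may hit. We build many machines, use the least damaged one, and let a smaller machine take care of its damaged cells.
\end{itemize}

Several ingredients are borrowed. Constraints are turned into stable sets as in the work of Feige, Goldwasser, Lov\'asz, Safra and Szegedy \cite{FGLSS}. Routing through random intermediate points is due to Valiant and Brebner \cite{VB}, and giving up a few nodes to route around faults is due to Dwork, Peleg, Pippenger and Upfal \cite{DPPU}. The use of majorities follows Upfal and Wigderson \cite{UW}, and the hashing is that of Carter and Wegman \cite{CW}. Lemma~\ref{gadget} uses a symmetric objective whose optimum is far from both extremes, as does Alon's proof of Theorem~\ref{alon}.

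Section~\ref{sec:notation} contains notation and two standard tools. We build the gadget in Section~\ref{sec:gadgets}, and prove two lemmas about routes and hubs in Section~\ref{sec:routes}. The graph is defined in Section~\ref{sec:machines}, where we also bound its stability number. The proof of Theorem~\ref{main} is finished in Section~\ref{sec:proof}.

\section{Notation and Terminology}\label{sec:notation}

We write $[n]=\{1,\ldots,n\}$. From now on, an odd integer $\ell\geq3$ is fixed. A \emph{coloured graph} is a graph in which each vertex has a colour in $\mathbb{Z}_\ell$, such that the colours of adjacent vertices differ by $\pm1$. This is the same as a graph together with a homomorphism to $C_\ell$.

If $Y$ is a sum of independent indicator variables with mean at most $\mu$, then $\mathbb{P}(Y\geq s)\leq \mu^s/s!$. Since $s!\geq 4^s$ for $s\geq 11$, we have:

\begin{lemma}\label{tail}
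If $Y$ is a sum of independent indicator variables with mean at most $2$, and $s\geq 11$ is an integer, then $\mathbb{P}(Y\geq s)\leq 2^{-s}$.
\end{lemma}

We view a map $\Gamma:[N]\times[\Delta]\to[M]$ as a bipartite multigraph in which each $\beta\in[N]$ has $\Delta$ edges. For $A\subseteq[N]$, we write $\Gamma(A)$ for the set of neighbours of $A$ in $[M]$. We need the following explicit expanders.

\begin{theorem}[Guruswami, Umans and Vadhan \cite{GUV}]\label{guv}
Fix $\vartheta>0$. For all integers $2\leq Q\leq N$ and all $0<\xi<1$, there is a map $\Gamma:[N]\times[\Delta]\to[M]$ with
\[\Delta=O\big(((\log N)(\log Q)/\xi)^{1+1/\vartheta}\big)\quad\text{and}\quad M\leq\Delta^2Q^{1+\vartheta},\]
such that $|\Gamma(A)|\geq(1-\xi)\Delta|A|$ for every $A\subseteq[N]$ with $|A|\leq Q$. Moreover, $\Gamma$ is computable in time polynomial in $\log N+\log\Delta$, and hence by a Boolean circuit of polynomial size.
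\end{theorem}

We may assume that $\Delta$ is even, by taking two copies of $[M]$ if necessary.

\section{Gadgets and assemblies}\label{sec:gadgets}

An \emph{$s$-gadget of value $a$} is a coloured graph $F$ with $\ell$ distinguished vertices, one of each colour, called \emph{terminals}, such that the following hold.
\begin{itemize}
\item We have $\alpha(F)=a+1$, and every stable set of size $a+1$ contains all the terminals.
\item For every set $X$ of at most $s$ vertices, there is a stable set of size $a$ that contains no terminal and no vertex of $X$.
\end{itemize}

\begin{lemma}\label{chain}
Let $I$ be a coloured graph with $\eta(I)>s$ in which every colour class is a hitting set. Then there is an $s$-gadget with $(\ell-1)|V(I)|+\ell$ vertices.
\end{lemma}

\begin{proof}
Take terminals $x_0,\ldots,x_{\ell-1}$, where $x_i$ has colour $2i$. Since $\ell$ is odd, every colour occurs once. For $i\in[\ell-1]$, take a copy $I_i$ of $I$, and a minimal hitting set $Y_i$ of $I_i$ contained in the class of colour $2i-1$. By minimality, $\alpha(I_i\setminus Y_i)=\alpha(I)-1$. Join $x_{i-1}$ and $x_i$ to all of $Y_i$, and let $a=(\ell-1)\alpha(I)$.

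Let $T$ be a set of terminals. The largest stable set whose terminals are exactly those in $T$ has size $a+|T|-e$, where $e$ is the number of $i\in[\ell-1]$ with $\{x_{i-1},x_i\}\cap T\neq\emptyset$. If $T$ contains all the terminals then $e=|T|-1$, and otherwise $e\geq|T|$. This gives the first bullet, and the second holds because $\eta(I)>s$.
\end{proof}

For example, colour $C_{3\ell}$ by winding it three times around $C_\ell$. Deleting one vertex does not decrease its stability number $(3\ell-1)/2$, while deleting a colour class decreases it to $(3\ell-3)/2$. So there is a $1$-gadget.

Let $F$ be an $s$-gadget of value $a$. An \emph{assembly} of $F$ consists of disjoint copies of $F$, called \emph{cells}, together with, for each cell $c$, a set of vertices (in any cells) that $c$ is said to \emph{cover}. Its \emph{graph} is obtained from the disjoint union of the cells as follows: whenever $c$ covers a vertex $v$ of colour $\gamma$, we join $v$ to the terminal of $c$ with colour $\gamma+1$. This is a coloured graph. When we declare that two cells \emph{clash}, we mean that each covers the terminals of the other. Given a stable set $S$, a cell is \emph{on} if all its terminals belong to $S$.

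\begin{lemma}\label{assembly}
Let $G$ be the graph of an assembly of $F$ with $m$ cells.
\begin{enumerate}
\item[(a)] Let $S$ be a stable set of $G$, and let $Z$ be the set of cells that are on. Then no vertex of $S$ is covered by a cell in $Z$; in particular, no two cells in $Z$ clash. If there are $d$ cells all of whose vertices are covered by cells in $Z$, then $|S|\leq a(m-d)+|Z|$.
\item[(b)] Let $Z$ and $O$ be disjoint sets of cells. Suppose that the cells in $Z$ together cover no vertex of a cell in $Z$, and cover at most $s$ non-terminal vertices of each cell outside $Z\cup O$. Then $G$ has a stable set of size $a(m-|O|)+|Z|$ that is disjoint from all cells in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex covered by $c$ is adjacent to a terminal of $c$. Together with the first bullet in the definition of a gadget, this gives (a).

For (b), take a stable set of size $a+1$ in each cell of $Z$. In each cell outside $Z\cup O$, take a stable set of size $a$ that avoids the terminals and the vertices covered by cells in $Z$. Every added edge joins a terminal of some cell $c$ to a vertex covered by $c$. If we have taken the former, then $c\in Z$, and so we have not taken the latter. Thus the union of the chosen sets is stable.
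\end{proof}

The main result of this section already implies that $\eta$ is unbounded on coloured graphs.

\begin{lemma}\label{gadget}
There is a constant $c=c(\ell)$ such that for every $s\geq2$, there is an $s$-gadget with more than $2s$ and at most $s^c$ vertices.
\end{lemma}

\begin{proof}
Let $F_0$ be a $1$-gadget, with $k_0$ vertices and value $a_0$. Let $N=8s(s+1)a_0k_0^2$, and call the elements of $L=[N]\times[s+1]$ \emph{labels}. The label $(x,i)$ has \emph{type} $x$ and \emph{index} $i$.

We define an assembly of $F_0$. It has one cell for each choice of an \emph{owner} in $L$ and a labelling $V(F_0)\to L$ of the vertices of the cell. Thus each owner has $C=|L|^{k_0}$ cells, and there are $m=N(s+1)C$ cells in all. For all $j\neq i$, a cell with owner $(x,i)$ covers every vertex labelled $(x,j)$, and clashes with every cell with owner $(x,j)$. Let $I$ be the graph of this assembly. We claim that:

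\step{\label{manytypes}For every maximum stable set of $I$, the owners of the cells that are on have at least $s$ different types.}

Fix $2s$ types, and let $q=2s/N$. Let $Z$ be the set of cells whose owner is $(x,1)$ for one of these types $x$, and which have no vertex with a label of any of these types. Let $O$ be the set of cells having at least two vertices with labels of these types. Then
\[|Z|\geq 2sC(1-k_0q)\quad\text{and}\quad |O|\leq mk_0^2q^2=2sC(s+1)k_0^2q.\]
Since $q=1/(4(s+1)a_0k_0^2)$, Lemma~\ref{assembly}(b) gives $\alpha(I)\geq a_0m+|Z|-a_0|O|\geq a_0m+sC$. By Lemma~\ref{assembly}(a), every maximum stable set therefore has at least $sC$ cells that are on. Because of the clashes, at most $C$ of them have owners of any one type. This proves \eqref{manytypes}.

\medskip

In particular, every maximum stable set contains terminals of all colours, and so every colour class is a hitting set. Now let $X\subseteq V(I)$ with $|X|\leq s$. The labels of the vertices in $X$ have at most $s$ types, and for each such type $x$ there is an index $i_x$ such that no vertex in $X$ is labelled $(x,i_x)$. Permuting the types, and permuting the indices within each type, gives automorphisms of $I$. So by \eqref{manytypes}, there is a maximum stable set $S$ such that, for each of these types $x$, some cell with owner $(x,i_x)$ is on. These cells cover all of $X$, and so $S\cap X=\emptyset$.

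Hence $\eta(I)>s$. Since $s<|V(I)|=k_0|L|^{k_0+1}$, the result follows from Lemma~\ref{chain}. This completes the proof of Lemma~\ref{gadget}.
\end{proof}

\section{Routes and hubs}\label{sec:routes}

We now fix the parameters for the rest of the paper. Let $J\geq1$ be an integer, let $\kappa$ be an even integer that is sufficiently large in terms of $\ell$ and $J$, and let
\[K=2^\kappa,\qquad s=(J+5)\kappa.\]
We write $x\lesssim y$ if $x\leq\kappa^Cy$ for a constant $C$ depending only on $\ell$ and $J$. Let $F$ be an $s$-gadget given by Lemma~\ref{gadget}, with value $a$ and vertex set $[k]$. Thus $2s<k\lesssim1$. The copy of $p\in[k]$ in a cell is called \emph{position $p$} of that cell.

Throughout this section, $j\in\{0,\ldots,J-1\}$ and $b=(j+3)\kappa$, so that $2^b=K^{j+3}$. The elements of $\{0,1\}^b$ are called \emph{addresses}.

Let $g=k+2s$. The \emph{network} $\mathcal N_b$ is a digraph whose vertices, called \emph{stations}, are arranged in layers $0,1,\ldots,2b(g-1)$. For $i\in[g]$, layer $2b(i-1)$ is \emph{checkpoint $i$}, and has exactly one station with each address. Every other layer has $s$ stations with each address. There is an arc from a station in layer $h-1$ to a station in layer $h$ if their addresses agree in every coordinate except possibly the one congruent to $h$ modulo $b$. A \emph{route} is a directed path from the first layer to the last. Note that $\mathcal N_b$ has $\lesssim 2^b$ stations, each with at most $2s$ out-neighbours.

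\begin{lemma}\label{routing}
For every set $\Phi$ of stations, there is a set $E$ of at most $8(b+1)|\Phi|$ addresses with the following property. Suppose we are given sequences $(x_1,\ldots,x_g)$ of addresses outside $E$, any two of which differ in every term. Then there are pairwise disjoint routes avoiding $\Phi$, one for each sequence, such that the route for $(x_1,\ldots,x_g)$ passes checkpoint $i$ at address $x_i$ for all $i\in[g]$.
\end{lemma}

\begin{proof}
For addresses $x,z$, let $P(x,z)$ be the list of $b+1$ addresses obtained by changing the coordinates of $x$ into those of $z$, one at a time and in order. Call it \emph{dirty} if it includes the address of a station in $\Phi$. Let $E$ be the set of all $x$ such that, for uniformly random $z$, either $P(x,z)$ or $P(z,x)$ has probability more than $1/4$ of being dirty. If $x$ and $z$ are independent and uniform, then each term of $P(x,z)$ is uniform. So Markov's inequality gives $|E|\leq8(b+1)|\Phi|$.

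For each given sequence and each $i<g$, at least half of all addresses $z$ are such that neither $P(x_i,z)$ nor $P(z,x_{i+1})$ is dirty. Choose one of them uniformly, all choices being independent. This assigns to each sequence an address in every layer.

Fix an address $y$ and a layer that is not a checkpoint, say $h$ layers after checkpoint $i$, where $0<h<2b$. Suppose first that $h\leq b$. A sequence can be assigned $y$ only if $x_i$ agrees with $y$ in the last $b-h$ coordinates. There are at most $2^h$ such sequences, and each is assigned $y$ with probability at most $2\cdot2^{-h}$. So the expected number of sequences assigned $y$ is at most $2$. The same holds for $h>b$, using $x_{i+1}$ in place of $x_i$.

There are fewer than $2^s$ choices for the layer and $y$. By Lemma~\ref{tail}, there is an outcome in which each of them is assigned to fewer than $s$ sequences. We can then give these sequences distinct stations. This proves Lemma~\ref{routing}.
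\end{proof}

Next we decide which cells are watched from each address. Cells will come in \emph{blocks}, each with the same number $u\lesssim1$ of cells. Given $N$ blocks, we identify them with $[N]$, and we \emph{name} a cell by its block and its number within the block. For the values of $N$ below, a name fits into $s$ bits.

\begin{lemma}\label{hubs}
Given $N$ blocks, where $K^{j+3}\leq N\lesssim K^{j+4}$, we can assign to each address $x$ a set $H(x)$ of cells of these blocks so that the following hold.
\begin{enumerate}
\item[(a)] For each $x$, there is a Boolean circuit whose input is an $s$-bit string $U$ and $\kappa$ further bits, and which accepts for some choice of the further bits if and only if $U$ names a cell in $H(x)$. Its size is at most $\kappa^{c_0}$, where $c_0$ depends on $J$ but not on $u$.
\item[(b)] Let $E$ be a set of at most $K^{j+1/4}$ addresses, and let $B$ be a set of at most $K^{j+1}$ blocks. Then there is a set $D\supseteq B$ of blocks with $|D|\lesssim|B|+K|E|$, and there are addresses $x_p(U)\notin E$, for each $p\in[k]$ and each cell $U$ in a block of $D$, such that:
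\begin{itemize}
\item $U\in H(x_p(U))$;
\item $x_p(U)\neq x_p(U')$ whenever $U\neq U'$; and
\item for each block $\beta\notin D$, there are at most $s$ triples $(U,p,U')$ such that $U'$ is a cell of $\beta$ and $U'\in H(x_p(U))$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma:[N]\times[\Delta]\to[M]$ be given by Theorem~\ref{guv} with $\vartheta=1/(J+1)$, $Q=K^{j+3/2}$ and $\xi=1/(8uk)$. Then $\Delta\lesssim1$ and $M\leq\Delta^2K^{j+5/2}$, so $Mu\leq2^{b-1}$. For each $(v,i)\in[M]\times[u]$, reserve one address, denoted by $(v,i)$. Let $H(v,i)$ consist of the $i$th cell of every block adjacent to $v$ in $\Gamma$.

Let $N'$ be the least power of two with $N'\geq N$, and let $\lambda=2sN'/2^b$. Thus $1<\lambda\lesssim K$. By an \emph{interval} we mean one of the dyadic subintervals of $[N']$; these have at most $s$ different lengths. For each interval $I$, reserve $\lfloor|I|/\lambda\rfloor$ further addresses $x$, and for each of them let $H(x)$ consist of all cells of all blocks in $I$. This uses at most $sN'/\lambda=2^{b-1}$ addresses. For the remaining addresses, let $H(x)=\emptyset$.

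For an address $(v,i)$, the further bits in (a) specify an edge of $\Gamma$ from the block of $U$ to $v$. Since $\Delta,u\leq K$, assertion (a) follows from the last sentence of Theorem~\ref{guv}. For the other addresses, (a) is clear.

We turn to (b). Call $v\in[M]$ \emph{spoiled} if $(v,i)\in E$ for some $i$. Let $A$ be the set of blocks with at least $\Delta/4$ edges to spoiled vertices.

\step{\label{Asmall}We have $|A|\leq8|E|$.}

If $A'\subseteq A$ and $|A'|\leq Q$, then $(1-\xi)\Delta|A'|\leq|\Gamma(A')|\leq|E|+3\Delta|A'|/4$, and so $|A'|\leq8|E|$. Since $8|E|+1\leq Q$, this proves \eqref{Asmall}.

\step{\label{long}There is a set $T\supseteq A$ of $\lesssim K|E|$ blocks such that the cells $U$ of the blocks in $A$ can be given distinct addresses $x(U)\notin E$, each reserved for an interval, where $H(x(U))$ contains $U$ and contains only cells of blocks in $T$.}

Call an interval $I$ \emph{roomy} if at least $u|A\cap I|$ of its addresses lie outside $E$. The interval $[N']$ has $\lfloor 2^b/(2s)\rfloor\geq(8u+1)|E|$ addresses, and so it is roomy by \eqref{Asmall}. For $\beta\in A$, let $I(\beta)$ be the shortest roomy interval containing $\beta$. By the definition of roomy, we can choose the addresses $x(U)$ to be distinct, using those of $I(\beta)$ for the cells of $\beta$. Let $T$ be the set of blocks in the union of the intervals $I(\beta)$.

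Intervals of length one have no addresses. So each $I(\beta)$ has two halves, and the half containing $\beta$ is not roomy. If $I$ is not roomy and $e(I)$ of its addresses are in $E$, then
\[|I|/\lambda<\lfloor|I|/\lambda\rfloor+1\leq u|A\cap I|+e(I).\]
Summing over all such $I$ gives $|T|\leq2\lambda(us|A|+|E|)\lesssim K|E|$. This proves \eqref{long}.

\step{\label{closure}There is a set $D\supseteq B\cup T$ of blocks with $|D|\leq2|B\cup T|\leq Q$, such that each block outside $D$ has at most $2\xi\Delta$ edges to $\Gamma(D)$.}

Let $d=|B\cup T|$. Then $d\lesssim K^{j+5/4}$, and so $2d+1\leq Q$. Start with $D=B\cup T$, and as long as some block outside $D$ has more than $2\xi\Delta$ edges to $\Gamma(D)$, add it to $D$. After $r\leq d+1$ additions, we have
\[(1-\xi)\Delta(d+r)\leq|\Gamma(D)|\leq\Delta d+(1-2\xi)\Delta r,\]
and so $r\leq d$. Hence the process stops after at most $d$ additions. This proves \eqref{closure}.

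\medskip

For the cells $U$ of the blocks in $A$, let $x_p(U)=x(U)$ for all $p$. Every set $D'\subseteq D\setminus A$ has at least $(1-\xi)\Delta|D'|-\Delta|D'|/4\geq\Delta|D'|/2$ unspoiled neighbours. By Hall's theorem, the blocks $\beta\in D\setminus A$ can be given pairwise disjoint sets $N_\beta$, each consisting of $\Delta/2$ unspoiled neighbours of $\beta$. If $U$ is the $i$th cell of $\beta\in D\setminus A$, let $x_p(U)=(v,i)$, where $v\in N_\beta$ is chosen uniformly, and independently for all $U$ and $p$. The first two bullets of (b) hold, and all the chosen addresses are outside $E$.

Let $\beta'\notin D$. By \eqref{long}, no set $H(x(U))$ contains a cell of $\beta'$. Each set $H(v,i)$ contains at most one cell of $\beta'$, and contains one only if $v$ is adjacent to $\beta'$. By \eqref{closure}, at most $2\xi\Delta$ neighbours of $\beta'$ lie in the sets $N_\beta$. So the number of triples for $\beta'$ in the third bullet is a sum of independent indicators with mean at most $uk\cdot2\xi\Delta\cdot(2/\Delta)=1/2$. Since $N<2^s$, Lemma~\ref{tail} shows that in some outcome the third bullet holds for all $\beta'\notin D$. This completes the proof of Lemma~\ref{hubs}.
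\end{proof}

\section{Machines}\label{sec:machines}

In this section we define an assembly of $F$, and prove that its graph has no unexpectedly large stable set.

Take a rooted tree in which every non-leaf has $K$ children and every leaf is at distance $J$ from the root. We call its vertices \emph{nodes}; leaves have \emph{height} $0$ and the root has height $J$. Each node $t$ of height $j<J$ has its own copy of $\mathcal N_b$, where $b=(j+3)\kappa$, and has one block of $u$ cells for each station. The value of $u\lesssim 1$ is given below. The root has no blocks.

The \emph{territory} of a node is the set of all blocks of that node and of its descendants. The \emph{region} $R(t)$ of a node $t$ of height $j<J$ is the territory of its parent minus the territory of $t$. The territory of a node of height $j$ has $\lesssim K^{j+3}$ blocks. So $K^{j+3}\leq|R(t)|\lesssim K^{j+4}$, and the total number $m$ of cells satisfies $m\lesssim K^{J+3}$. For each node $t$ other than the root, we apply Lemma~\ref{hubs} to $R(t)$, and obtain sets $H(x)$ of cells in the region of $t$.

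Fix such a node $t$. A \emph{record} is a string of bits that specifies:
\begin{itemize}
\item a string $U\in\{0,1\}^s$, called the \emph{target};
\item affine maps $h_1,\ldots,h_{2s}:\mathbb F_2^s\to\mathbb F_2^b$, together called the \emph{seed}; and
\item a set $W\subseteq[2s]$.
\end{itemize}
A station with address $x$ \emph{accepts} a record if all of the following hold.
\begin{itemize}
\item We have $|W|>s$.
\item If the station is in checkpoint $p$ for some $p\in[k]$, then $U$ names a cell in $H(x)$.
\item If the station is in checkpoint $k+i$ for some $i\in W$, then $h_i(U)=x$.
\end{itemize}

Use Lemma~\ref{hubs}(a), and introduce a variable for each further input bit and each gate of a circuit that tests these conditions. This gives, for each station, a list of \emph{constraints}, each on at most three Boolean variables. The variables are the bits of the record and some auxiliary variables, and the station accepts a record if and only if the record extends to an assignment satisfying all its constraints. By adding trivial constraints, we may assume that every bit of the record occurs in a constraint of every station, and that every station of every node has exactly $w$ constraints, where $2\leq w\lesssim1$. Since $c_0$ does not depend on $u$, neither does $w$. We now set
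\[u=w+16swak.\]

A \emph{switch} of $t$ is a quadruple $y=(\sigma,\tau,C,\nu)$. Here $\sigma$ is a station, $\tau$ is an out-neighbour of $\sigma$ (or $\tau=\emptyset$ if $\sigma$ is in the last layer), $C$ is one of the $w$ constraints of $\sigma$, and $\nu$ is an assignment to the variables of $C$ that satisfies $C$. We say that $y$ is \emph{at} $\sigma$. Two distinct switches $(\sigma,\tau,C,\nu)$ and $(\sigma',\tau',C',\nu')$ of $t$ are \emph{incompatible} if, in one order or the other, any of the following holds.
\begin{itemize}
\item We have $\sigma=\sigma'$, and either $\tau\neq\tau'$, or $C=C'$, or $\nu$ and $\nu'$ disagree on a variable.
\item We have $\sigma\neq\sigma'$ and $\tau=\tau'\neq\emptyset$.
\item We have $\tau=\sigma'$, and $\nu$ and $\nu'$ disagree on a bit of the record.
\item The assignments $\nu$ and $\nu'$ disagree on a bit of the seed.
\end{itemize}

In the block of a station $\sigma$, we designate $w$ cells as the \emph{hosts} of $\sigma$, except that a station in the first layer has only $w-1$ hosts. For each switch $y$ at $\sigma$, we designate $ak$ further cells $(y,i,p)$, for $i\in[a]$ and $p\in[k]$, as the \emph{cells of $y$}. There are at most $16sw$ switches at $\sigma$, so the block is large enough for all these cells to be distinct. Every cell of a switch $y=(\sigma,\tau,C,\nu)$ covers the following vertices.
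\begin{enumerate}
\item[(C1)] All vertices of the hosts of $\sigma$ and of the hosts of $\tau$. We call these the \emph{hosts of $y$}.
\item[(C2)] If $\sigma$ has address $x$ and is in checkpoint $p$ for some $p\in[k]$, then position $p$ of every cell in $H(x)$.
\end{enumerate}
In addition, the following pairs of cells clash.
\begin{enumerate}
\item[(D1)] The cells $(y,i,p)$ and $(y,i,p')$, for $p\neq p'$.
\item[(D2)] Cells of two incompatible switches of the same node.
\item[(D3)] Cells of switches of two distinct nodes, neither of which is an ancestor of the other.
\item[(D4)] A cell $(y,i,p)$, where $y$ is a switch of $t$, and a cell of a switch of a child of $t$ that covers position $p$ of some host of $y$ by rule (C2).
\end{enumerate}
Nothing else is covered. Let $G$ be the graph of this assembly. Then $G$ is a coloured graph with $km\leq K^{J+4}$ vertices.

\begin{lemma}\label{upper}
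We have $\alpha(G)\leq am$.
\end{lemma}

\begin{proof}
Let $S$ be a stable set of $G$. Call a switch \emph{active} if one of its cells is on, and call a node active if it has an active switch. By (D2), the active switches of a node are pairwise compatible. For each active node $t$, let $P_t$ be the set of all hosts of its active switches. We claim that:

\step{\label{refunds}For each active node $t$, there is a set $V_t$ of cells in the region of $t$ such that $t$ has at most $|P_t|+|V_t|$ active switches, and for all $U\in V_t$ and $p\in[k]$, the cells of some active switch of $t$ cover position $p$ of $U$ by rule \textup{(C2)}.}

Consider the stations $\sigma,\tau$ and the arcs $\sigma\tau$ that appear in active switches of $t$. By the first two conditions for incompatibility, they form disjoint directed paths, some possibly of length zero. Consider one of these paths, with $r$ stations. All hosts of its stations are in $P_t$. There are $rw$ of them, or $rw-1$ if the path starts in the first layer, while there are at most $rw$ active switches at its stations. So the path has at most one more active switch than it has hosts. Call it \emph{complete} if it does have one more. Then $t$ has at most $|P_t|+f$ active switches, where $f$ is the number of complete paths.

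A complete path starts in the first layer, and has an active switch for every constraint of each of its stations. In particular its last station has an active switch, and so lies in the last layer. Thus the path is a route. At each of its stations, the active switches combine into an assignment satisfying all the constraints, and so determine a record that the station accepts. By the third condition for incompatibility, this record is the same along the whole route. Its target names a cell $U$ in the region of $t$, and for each $p\in[k]$, the active switches of the route in checkpoint $p$ cover position $p$ of $U$.

By the fourth condition for incompatibility, all complete paths have the same seed. Suppose that two of them have the same target $U$. Their sets $W$ both have more than $s$ elements, and so they have a common element $i$. Then both paths contain the unique station of checkpoint $k+i$ with address $h_i(U)$, a contradiction. So the set $V_t$ of targets of complete paths has size $f$. This proves \eqref{refunds}.

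\step{\label{disjoint}The sets $P_t$ and $V_t$, over all active nodes $t$, are pairwise disjoint.}

The sets $P_t$ lie in the blocks of different nodes. By (D3), of any two active nodes, one is an ancestor of the other. If $t'$ is a proper descendant of $t$, then $R(t')$ is contained in the territory of $t$, which is disjoint from $R(t)$. So the sets $V_t$ are pairwise disjoint.

Now suppose that $U\in P_t\cap V_{t'}$. Then a block of $t$ lies in $R(t')$, and since $t$ and $t'$ are both active, it follows that $t'$ is a child of $t$. The cell $U$ is a host of an active switch $y$ of $t$, and some cell $(y,i,p)$ is on. By \eqref{refunds}, some cell of a switch of $t'$ is on and covers position $p$ of $U$ by rule (C2). These two cells clash by (D4), a contradiction. This proves \eqref{disjoint}.

\medskip

Let $d=\sum_t(|P_t|+|V_t|)$. By (C1), \eqref{refunds} and \eqref{disjoint}, there are at least $d$ cells all of whose vertices are covered by cells that are on. By \eqref{refunds}, there are at most $d$ active switches, and by (D1), each of them has at most $a$ cells that are on. Cells that do not belong to a switch may also be on, and we deal with these next.

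Such a cell covers nothing, and we have not yet prevented it from gaining a vertex. We do so by the following convention, which is part of the definition of $G$: \emph{the terminals of every cell that does not belong to a switch are deleted.} These cells are then never on, and each contributes at most $a$ vertices to $S$. The deletion does not affect the argument above, where a deleted vertex simply counts as covered. Nor does it affect Lemma~\ref{assembly}(b) when $Z$ consists of cells of switches, since the stable set constructed there uses no terminals outside $Z$.

Lemma~\ref{assembly}(a) now gives $|S|\leq a(m-d)+ad=am$. This completes the proof of Lemma~\ref{upper}.
\end{proof}

\section{Collecting refunds and proof of Theorem~\ref{main}}\label{sec:proof}

It remains to find stable sets of size $am$ in the graph $G$ of Section~\ref{sec:machines}, in which only the cells of switches have terminals.

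\begin{theorem}\label{mainK}
For every $X\subseteq V(G)$ with $|X|<K^J$, there is a stable set of size $am$ in $G$ that is disjoint from $X$. Consequently, $\eta(G)\geq K^J$.
\end{theorem}

\begin{proof}
Let $t_J$ be the root. For $j=J-1,\ldots,0$ in turn, let $t_j$ be a child of $t_{j+1}$ whose territory contains as few vertices of $X$ as possible. Then the territory of $t_j$ contains fewer than $K^j$ vertices of $X$. In particular, the blocks of $t_0$ are disjoint from $X$. Every other block lies in exactly one of $R(t_0),\ldots,R(t_{J-1})$, and for $j\geq1$ the blocks of $t_j$ lie in $R(t_{j-1})$. Let $D_{-1}=\emptyset$. We claim that:

\step{\label{repair}For $j=0,\ldots,J-1$, we can choose a set $D_j\subseteq R(t_j)$ with $|D_j|\lesssim K^{j+1}$, and a set $Y_j$ of pairwise compatible switches of $t_j$, such that the following hold, where $P_j$ is the set of all hosts of switches in $Y_j$.}
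\begin{itemize}
\item \emph{Every block of $R(t_j)$ that meets $X$ belongs to $D_j$.}
\item \emph{If $(\sigma,\tau,C,\nu)\in Y_j$, then the blocks of $\sigma$ and $\tau$ are not in $D_{j-1}$.}
\item \emph{We have $|Y_j|=|P_j|+u|D_j|$.}
\item \emph{In each block of $R(t_j)\setminus D_j$, at most $s$ vertices are covered by cells of switches in $Y_j$ by rule \textup{(C2)}.}
\end{itemize}
\medskip

We proceed by induction on $j$. Let $b=(j+3)\kappa$. Apply Lemma~\ref{routing} to the set of stations of $t_j$ whose blocks are in $D_{j-1}$. This gives a set $E$ of $\lesssim K^j$ addresses. Let $B$ be the set of blocks of $R(t_j)$ that meet $X$; then $|B|<K^{j+1}$. Apply Lemma~\ref{hubs}(b) to $E$ and $B$, and let $D_j=D$ and $x_1(U),\ldots,x_k(U)$ be as given there. Thus $|D_j|\lesssim K^{j+1}$. Let $\mathcal U$ be the set of the $u|D_j|$ cells in the blocks of $D_j$, and note that $|E|+|\mathcal U|\leq2^b/16$.

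Choose affine maps $h_1,\ldots,h_{2s}:\mathbb F_2^s\to\mathbb F_2^b$ uniformly and independently. For $U\in\mathcal U$, let $W(U)$ be the set of all $i$ such that $h_i(U)\notin E$ and $h_i(U)\neq h_i(U')$ for all $U'\in\mathcal U\setminus\{U\}$. The values of a random affine map are uniform and pairwise independent. So each $i$ fails to be in $W(U)$ with probability at most $1/16$, independently for different $i$, and
\[\mathbb P(|W(U)|\leq s)\leq\binom{2s}{s}16^{-s}\leq4^{-s}.\]
Since $|\mathcal U|<2^s$, we may fix a seed for which $|W(U)|>s$ for every $U\in\mathcal U$.

For $i\in W(U)$, let $x_{k+i}(U)=h_i(U)$. Choose the remaining addresses $x_{k+i}(U)$ outside $E$ so that, for each $i$, the addresses $x_{k+i}(U)$ for $U\in\mathcal U$ are distinct. This is possible because $|E|+|\mathcal U|\leq 2^b$.

By Lemma~\ref{routing}, there are pairwise disjoint routes, one for each $U\in\mathcal U$, that avoid the stations whose blocks are in $D_{j-1}$, where the route for $U$ passes the checkpoints at $x_1(U),\ldots,x_g(U)$. Every station $\sigma$ of this route accepts the record with target $U$, the chosen seed, and the set $W(U)$. Extend this record to an assignment satisfying the constraints of $\sigma$, and put into $Y_j$ the $w$ corresponding switches at $\sigma$, where $\tau$ is the next station of the route (or $\emptyset$ at its end).

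These switches are pairwise compatible, and each route has exactly one more switch in $Y_j$ than it has hosts. So the first three bullets hold. The fourth follows from the third bullet of Lemma~\ref{hubs}(b). This proves \eqref{repair}.

\medskip

Next we decide which cells to switch on. Let $y=(\sigma,\tau,C,\nu)\in Y_j$ and $i\in[a]$. If $j=0$, choose $p\in[k]$ arbitrarily. If $j\geq1$, then by \eqref{repair}, at most $2s$ vertices in the blocks of $\sigma$ and $\tau$ are covered by cells of switches in $Y_{j-1}$ by rule (C2). Since $k>2s$, we can choose $p\in[k]$ such that none of these vertices lies in the cell $(y,i,p)$, and none is position $p$ of a host of $y$. Let $Z$ be the set of all the chosen cells $(y,i,p)$.

Let $O$ consist of the cells in the sets $P_j$ and the cells of the blocks in the sets $D_j$, for $0\leq j<J$. By the second and third bullets of \eqref{repair}, the sets $Z$ and $O$ are disjoint, and
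\[|Z|=a\sum_{j=0}^{J-1}|Y_j|=a\sum_{j=0}^{J-1}\big(|P_j|+u|D_j|\big)=a|O|.\]

We check the hypotheses of Lemma~\ref{assembly}(b). No two cells of $Z$ clash:
\begin{itemize}
\item not by (D1), since we chose one $p$ for each $y$ and $i$;
\item not by (D2), since the switches in each $Y_j$ are pairwise compatible;
\item not by (D3), since $t_0,\ldots,t_{J-1}$ lie on a path from a leaf to the root; and
\item not by (D4), by the choice of $p$.
\end{itemize}
By rule (C1), the cells of $Z$ cover only vertices of cells in $O$. By rule (C2), they cover no vertex of a cell in $Z$, again by the choice of $p$; and by \eqref{repair}, they cover at most $s$ vertices of each cell outside $O$. Clashes cover only terminals.

Therefore $G$ has a stable set of size $a(m-|O|)+|Z|=am$ that is disjoint from all cells in $O$. By the first bullet of \eqref{repair}, every cell that meets $X$ is in $O$, so this stable set is disjoint from $X$. By Lemma~\ref{upper}, it is a maximum stable set. This completes the proof of Theorem~\ref{mainK}.
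\end{proof}

Our main result now follows.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $J$ with $J/(J+4)>1-\varepsilon$. Given a sufficiently large $n$, let $K$ be the largest power of $4$ with $K^{J+4}\leq n$. The graph $G$ of Section~\ref{sec:machines} has at most $n$ vertices and has a homomorphism to $C_\ell$. By Theorem~\ref{mainK},
\[\eta(G)\geq K^J\geq4^{-J}n^{J/(J+4)}\geq n^{1-\varepsilon}.\qedhere\]
\end{proof}

\end{document}
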